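\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\UH}{\mathbf{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Oint}{\mathcal{O}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PSL}{{\rm PSL}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[QUE for all scattering states]{Quantum Unique Ergodicity for All Scattering States on Irreducible Quotients of $\UH^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W. Luo and P. Sarnak showed that the mass of the Eisenstein series equidistributes on the modular surface, and J. L. Truelsen showed the same for individual Eisenstein series on Hilbert modular varieties. On such a variety the continuous spectrum of the Laplacian has multiplicity of order $\lambda^{(n-1)/2}$ at the eigenvalue $\lambda$. We prove that every vector in these eigenspaces equidistributes, on every non-compact irreducible finite volume quotient of $\UH^n$, $n\ge2$. No Hecke condition is imposed. We obtain the optimal rate $1/\log\lambda$, and we show that equidistribution in balls of radius $(\log\lambda)^{-\alpha}$ holds for $\alpha<1/(n-1)$ and fails for $\alpha>1/(n-1)$. As an application, the Epstein zeta function in $2n$ variables equidistributes along Hilbert modular subvarieties. The analogue of the main theorem for $\SL(3,\Z)$ is false.
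\end{abstract}

\maketitle

\section{Introduction}

The quantum unique ergodicity conjecture of Z. Rudnick and P. Sarnak \cite{RS} concerns all eigenfunctions of the Laplacian. The arithmetic theorems towards it concern joint eigenfunctions of the invariant differential operators and the Hecke operators. For Maass cusp forms these theorems are due to E. Lindenstrauss \cite{Li} and K. Soundararajan \cite{So}; see P. Zenz \cite{Ze} for a rate. For the Eisenstein series on the modular surface the theorem is due to W. Luo and P. Sarnak \cite{LS}, and M. Young \cite{Yo} obtained a power saving and equidistribution in polynomially small balls. S. Koyama \cite{Ko} and D. Kim and Y. Lee \cite{KL} studied Bianchi groups. J. L. Truelsen \cite{Tr} treated the Eisenstein series $E(z,1/2+it,m)$, with $m$ fixed, on the Hilbert modular group of a totally real field of narrow class number one.

On the modular surface the Hecke condition is believed to be automatic. When eigenspaces are large it is a real restriction: quantized cat maps have eigenfunctions which do not equidistribute \cite{FND}, although their Hecke eigenfunctions do \cite{KR}. The continuous spectrum of a Hilbert modular variety has large multiplicity, and in this paper we determine what happens to an arbitrary eigenfunction in it.

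Let $n\ge2$, let $\Gamma\subset\PSL(2,\R)^n$ be an irreducible non-uniform lattice, and put $X=\Gamma\backslash\UH^n$. Let $\mu$ be the Riemannian measure and $\Delta$ the Laplacian. By a \emph{scattering state} with eigenvalue $\lambda$ we mean a non-zero linear combination $u$ of unitary Eisenstein series with $\Delta$-eigenvalue $\lambda$. These span a space of dimension $\asymp\lambda^{(n-1)/2}$. Let $\Lambda u$ be the function obtained from $u$ by removing its constant terms above a fixed height, and put
\[
N(u)=\int_X|\Lambda u|^2d\mu,\qquad d\mu_u=\frac{\mu(X)}{N(u)}|u|^2d\mu .
\]

\begin{theorem}\label{main}
Let $F\in C_c^\infty(X)$. For every scattering state $u$ with sufficiently large eigenvalue $\lambda$ we have
\[
\int_XF\,d\mu_u=\int_XF\,d\mu+O_{F}\Big(\frac1{\log\lambda}\Big).
\]
\end{theorem}

\begin{theorem}\label{ratio}
Let $A,B\subset X$ be compact Jordan measurable sets with $\mu(B)>0$. For any sequence of scattering states with $\lambda\to\infty$ we have
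\[
\frac{\int_A|u|^2d\mu}{\int_B|u|^2d\mu}\to\frac{\mu(A)}{\mu(B)} .
\]
\end{theorem}

The rate in Theorem \ref{main} is best possible (Section \ref{secballs}). The multiplicity becomes visible at small scales. Logarithmic scales are familiar from the quantum ergodicity theorems of X. Han \cite{Ha} and H. Hezari and G. Rivi\`ere \cite{HR}. Here they are the true limit, and we can find the exponent. We write $B(z,\rho)$ for a ball in $\UH^n$, and we lift $\mu_u$ to $\UH^n$.

\begin{theorem}\label{balls}
Let $\rho=(\log\lambda)^{-\alpha}$ with $\alpha>0$.
\begin{enumerate}
\item If $\alpha<1/(n-1)$, then $\mu_u(B(z,\rho))/\mu(B(z,\rho))\to1$ as $\lambda\to\infty$, uniformly in $u$ and for $z$ in compact sets.
\item If $\alpha>1/(n-1)$, then for each $z$ and each large $\lambda$ one can choose $u$ so that this ratio tends to infinity.
\end{enumerate}
\end{theorem}

The proof applies to sums of Eisenstein series with different eigenvalues as well. Let $\Oint$ be the ring of integers of a totally real field of degree $n\ge2$, and put
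\[
Z(z,s)=\sum_{(c,d)\in\Oint^2\setminus\{0\}}\Big(\sum_{j=1}^n\frac{|c^{(j)}z_j+d^{(j)}|^2}{y_j}\Big)^{-ns}.
\]
This is an Epstein zeta function in $2n$ variables. Up to a scalar it is the degenerate Eisenstein series for $\SL(2n,\Z)$, restricted to a subvariety of dimension $2n$ in a space of dimension $2n^2+n-1$. L. Zhang \cite{Zh} proved quantum unique ergodicity for that series on the whole space. It persists on the subvariety:

\begin{theorem}\label{epstein}
For $\Gamma=\PSL(2,\Oint)$, the conclusion of Theorem \ref{ratio} holds for $u=Z(\,\cdot\,,1/2+it)$ as $t\to\infty$.
\end{theorem}

Theorem \ref{ratio} does not extend to rational rank two:

\begin{proposition}\label{slthree}
On $\SL(3,\Z)\backslash\SL(3,\R)/{\rm SO}(3)$ there are Laplace eigenfunctions $u$ with $\lambda\to\infty$, each an integral of unitary Eisenstein series, such that $|u|^2$ converges weak-$*$ to a non-constant continuous function.
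\end{proposition}

Our results concern the continuous spectrum only. We have not been able to remove the Hecke condition for cusp forms.

The idea of the proof is to compare $|u|^2$ with the square of the constant term of $u$. The regularized Rankin--Selberg method of D. Zagier \cite{Za}, in the form given by P. Michel and A. Venkatesh \cite{MV}, expresses the difference through central $L$-values, as in \cite{LS} and \cite{Tr}. The resulting matrix has entries which decay away from a band, so the subconvexity theorem of \cite{MV} bounds its operator norm independently of its size. We then show that the constant term carries only a fraction $O(1/\log\lambda)$ of $N(u)$ on each unit interval of logarithmic height. Both steps must be uniform near the thresholds of the continuous spectrum, where Eisenstein series with the same eigenvalue become linearly dependent.

\section{Notation and Terminology}

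By the arithmeticity theorem \cite[Chapter IX]{Ma}, after an isometry of $\UH^n$ the group $\Gamma$ is commensurable with $\PSL(2,\Oint)$, where $\Oint$ is the ring of integers of a totally real field $K$ of degree $n$. By a theorem of J.-P. Serre \cite{Se}, it then contains a principal congruence subgroup. All implied constants may depend on $\Gamma$.

For each cusp $\kappa$ choose $\sigma_\kappa\in\PSL(2,\R)^n$ with $\sigma_\kappa\infty=\kappa$, such that the translations in $\sigma_\kappa^{-1}\Gamma_\kappa\sigma_\kappa$ form a lattice $L_\kappa\subset\R^n$ of covolume one. We write
\[
z_j=x_j+ie^{v_j},\qquad H=v_1+\dots+v_n,\qquad \one=(1,\dots,1),
\]
so that $d\mu=e^{-H}dx\,dv$. The group $\sigma_\kappa^{-1}\Gamma_\kappa\sigma_\kappa$ acts on $v$ through a lattice in $\one^\perp$. Let $\Y_\kappa$ be the quotient of $\R^n$ by this lattice, and let $\Y$ be the disjoint union of the $\Y_\kappa$. Writing $v=(H/n)\one+a$ we have $\Y=\R\times\mathcal T$, where $\mathcal T$ is a finite union of tori of dimension $n-1$. We normalize $da$ so that $dv=dH\,da$. For a function $g$ on $\Y$ we write $\|g(H)\|$ for the norm of $g(H,\cdot)$ in $L^2(\mathcal T)$.

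The constant term of a function $F$ on $X$ is the function $F^0$ on $\Y$ given on $\Y_\kappa$ by
\[
F^0(v)=\int_{\R^n/L_\kappa}F(\sigma_\kappa z)\,dx .
\]
We put $g_F=e^{-H/2}F^0$ and $\langle F\rangle=\mu(X)^{-1}\int_XF\,d\mu$.

Fix $H_0\ge0$ such that the regions $H>H_0$ are disjoint embedded cusp neighbourhoods. The truncation $\Lambda u$ equals $u-u^0$ on these regions and $u$ elsewhere.

Test functions $F$ are smooth and supported in a fixed compact set, on which the implied constants may depend. We write $S(F)$ for the $C^k$ norm of $F$, where $k$ is a sufficiently large constant.

\section{The Eisenstein Series}

Let $\M\subset\one^\perp$ be the set of $m$ for which $e^{im\cdot v}$ is well defined on some $\Y_\kappa$. It is a finite union of lattices of rank $n-1$. Let $\tau=t\one+m$ with $m\in\M$. Let $c=(c_\kappa)$ be a locally constant function on $\Y$, supported on the components where $e^{im\cdot v}$ is defined. For $\Im t<-1/2$ put
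\[
E(z,\tau,c)=\sum_\kappa c_\kappa\sum_{\gamma\in\Gamma_\kappa\backslash\Gamma}\ \prod_{j=1}^n\big(\Im(\sigma_\kappa^{-1}\gamma z)_j\big)^{1/2+i\tau_j}.
\]
We usually omit $z$. The following facts are standard; see \cite[Chapter II]{Ef} and \cite{MW}.

The series continues meromorphically in $t$. Since $\Gamma$ is a congruence group, its only possible pole in $\Im t\le0$ is at $m=0$, $t=-i/2$, and the residue is constant in $z$. Away from this pole it is polynomially bounded in $\tau$ for $-1\le\Im t\le0$ and $z$ in a compact set. The unitary Eisenstein series are those with $t$ real. They have eigenvalue $n/4+nt^2+|m|^2$.

There is a scattering matrix $\Phi(\tau)$, unitary for real $t$, such that
\begin{equation}\label{ct}
g_{E(\tau,c)}=c\,e^{i\tau\cdot v}+\Phi(\tau)c\,e^{-i\tau\cdot v},\qquad E(\tau,c)=E(-\tau,\Phi(\tau)c).
\end{equation}
For $\Im t=-1$ the entries of $\Phi(\tau)$ are absolutely convergent Dirichlet series multiplied by $\prod_j\Gamma(i\tau_j)/\Gamma(1/2+i\tau_j)$. Hence
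\begin{equation}\label{phidecay}
\|\Phi(\tau)\|\ll(1+|\tau|)^{-1/2}\qquad(\Im t=-1).
\end{equation}

For $\eta=b\one+m\ne0$ we define $\int^*_{H\le H_0}c\,e^{i\eta\cdot v}dv$ by analytic continuation from $\Im b<0$. It vanishes if $m\ne0$. Let $E=E(\tau,c)$ and $E'=E(\tau',c')$ with $\tau\neq\pm\tau'$. The Maass--Selberg relation reads
\begin{equation}\label{ms}
\int_X\Lambda E\cdot\Lambda E'\,d\mu=\int^*_{H\le H_0}g_E\,g_{E'}\,dv .
\end{equation}

For $h\in C_c^\infty(\Y)$ let $\theta_h$ be the incomplete Eisenstein series obtained by summing $e^{H/2}h$ over all $\kappa$ and all cosets in $\Gamma_\kappa\backslash\Gamma$. Unfolding, and the inner product formula together with the unitarity of $\Phi$, give
\begin{equation}\label{theta}
\int_Xu\,\overline{\theta_h}\,d\mu=\int_\Y g_u\overline h\,dv,\qquad
\|\theta_h\|_2^2\le2\|h\|_2^2+\frac1{\mu(X)}\Big|\int_\Y e^{-H/2}h\,dv\Big|^2 .
\end{equation}
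If $h=\int_{\Im t=-1}\widehat h(t)e^{i(t\one+m)\cdot v}dt$, then $g_{\theta_h}=h+h^*$, where
\begin{equation}\label{hstar}
h^*=\int_{\Im t=-1}\Phi(t\one+m)\widehat h(t)\,e^{-i(t\one+m)\cdot v}dt .
\end{equation}

We also need the equidistribution of closed horospheres, which for surfaces goes back to Zagier and Sarnak \cite{Sa}.

\begin{lemma}\label{horo}
For a test function $F$ put $D_F=F^0-\langle F\rangle1_{H\le H_0}$. Then $D_F$ vanishes for large $H$, and $D_F\ll S(F)e^{H/2}$. If $\eta=b\one+m\ne0$ and $\Im b<1/2$, then
\begin{equation}\label{edge}
\int_XF\cdot E(\eta-\tfrac i2\one,c)\,d\mu=\int_\Y D_F\,c\,e^{i\eta\cdot v}dv+\langle F\rangle\int^*_{H\le H_0}c\,e^{i\eta\cdot v}dv .
\end{equation}
\end{lemma}

\begin{proof}
For $\Im b<0$ the left side unfolds to $\int_\Y F^0c\,e^{i\eta\cdot v}dv$. This proves \eqref{edge} in that range, and it identifies the left side with the Fourier transform of $F^0$. Repeated integration by parts with $\Delta$ shows that the transform is $\ll S(F)|c|(1+|\eta|)^{-n-1}$ for $|\Im b|\le1/2$, away from the pole. Apply Fourier inversion and move the contours to $\Im b=1/2$. The pole contributes $\langle F\rangle$, and the remaining integrals contribute $O(S(F)e^{H/2})$. Now \eqref{edge} extends to $\Im b<1/2$ by analytic continuation.
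\end{proof}

\section{Estimates for $L$-functions}\label{secL}

We write $C(\pi)$ for the analytic conductor of $\pi$. Our main input is \cite[Theorem 1.1]{MV}:

\begin{theorem}[Michel--Venkatesh]\label{mv}
There is $\delta_0>0$ such that
\[
L(1/2,\pi)\ll_K C(\pi)^{1/4-\delta_0}
\]
for all unitary Hecke characters $\pi$ of $K$ and all unitary cuspidal representations $\pi$ of $\GL(2)$ over $K$.
\end{theorem}

The uniformity in all the archimedean parameters is essential here, since both $t$ and $m$ vary. By the Phragm\'en--Lindel\"of principle the bound extends to points at distance $\epsilon$ from the critical line, at the cost of a factor $C(\pi)^{O(\epsilon)}$.

Let $\chi$ range over unitary Hecke characters whose conductor divides a fixed ideal. The classical zero-free region \cite[Chapter 5]{IK} gives $c_0>0$ such that, for every $\epsilon>0$,
\begin{equation}\label{zfr}
L(s,\chi)^{-1}\ll_\epsilon C(\chi)^\epsilon\qquad\text{for }|s-1|\le c_0/\log(2+C(\chi)).
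\end{equation}
It also gives $(L'/L)(1,\chi)\ll\log C(\chi)$ when $C(\chi)$ is large.

For real $t$ the entries of $\Phi(\tau)$ are bounded linear combinations of unimodular ratios of completed Hecke $L$-functions at $1\mp2it$, multiplied by finitely many local factors which are bounded and have bounded derivatives. Thus $\|\partial_t\Phi(\tau)\|\ll\log|\tau|$ for large $|\tau|$. Letting $\tau'\to-\tau$ in \eqref{ms} we obtain
\begin{equation}\label{upper}
N(E(\tau,c))\ll|c|^2\log|\tau| .
\end{equation}
This bound is used only to show that our results are sharp.

\section{Quantum Unique Ergodicity}

Let $\M^+$ consist of $0$ and one element from each pair $\pm m$ of non-zero elements of $\M$. Let $T$ be large. By a \emph{$T$-sum} we mean a finite sum
\begin{equation}\label{tsum}
u=\sum_{m\in\M^+}u_m,\qquad u_m=E(t_m\one+m,a_m)+E(-t_m\one+m,b_m),
\end{equation}
where $t_m\ge0$, $nt_m^2+|m|^2\ge T^2$ and $b_0=0$. By the functional equation in \eqref{ct}, every scattering state with $\lambda=n/4+T^2$ is a $T$-sum.

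Put $g_m=g_{u_m}$. On $\mathcal T$ this function involves only the characters $e^{\pm im\cdot a}$. By orthogonality and \eqref{ms} we therefore have
\begin{equation}\label{orth}
\|g_u(H)\|^2=\sum_m\|g_m(H)\|^2,\qquad N(u)=\sum_mN(u_m).
\end{equation}

When $t_m$ is small, the two terms of $u_m$ can almost cancel. For this reason we measure $u_m$ by its constant term. Fix a non-zero $\psi\in C_c^\infty(-1,0)$ with $0\le\psi\le1$, and put
\[
L=\tfrac14\log T,\qquad M_m^2=\frac1L\int_\R\psi(H/L)\|g_m(H)\|^2dH .
\]
Every solution of $g''=-t^2g$ satisfies $|g(H)|^2\ll(1+H^2)\int\psi|g|^2$, uniformly in $t\ge0$. For large $t$ this follows from the Riemann--Lebesgue lemma. For bounded $t$ it follows by compactness, using the basis $\cos tH$, $t^{-1}\sin tH$. Since $\partial_H^2g_m=-t_m^2g_m$, rescaling by $L$ gives
\begin{equation}\label{ode}
\|g_m(H)\|\ll(1+|H|/L)M_m\qquad(H\in\R).
\end{equation}

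The next two sections contain the proofs of the following results.

\begin{theorem}\label{small}
Every $T$-sum satisfies $\sum_mM_m^2\ll N(u)/\log T$. In particular
\[
\|g_u(H)\|^2\ll\Big(1+\frac{|H|}{\log T}\Big)^2\frac{N(u)}{\log T}.
\]
\end{theorem}

\begin{theorem}\label{formula}
There is $\delta>0$ such that for every $T$-sum $u$ and every test function $F$,
\[
\int_XF|u|^2d\mu=\langle F\rangle N(u)+\int_\Y D_F|g_u|^2dv+O\big(S(F)T^{-\delta}N(u)\big).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{horo} and Theorem \ref{small}, the integral over $\Y$ in Theorem \ref{formula} is
\[
\ll S(F)\frac{N(u)}{\log T}\int_{-\infty}^{O(1)}e^{H/2}(1+|H|)^2dH .
\]
Hence every $T$-sum satisfies
\begin{equation}\label{rate}
\int_XF|u|^2d\mu=N(u)\Big(\langle F\rangle+O\Big(\frac{S(F)}{\log T}\Big)\Big),
\end{equation}
and this contains the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ratio}]
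The indicator function of $A$ lies between two test functions whose integrals are arbitrarily close to $\mu(A)$. Theorem \ref{main} thus gives $\mu_u(A)\to\mu(A)$. The same holds for $B$.
\end{proof}

\section{Proof of Theorem \ref{small}}

By \eqref{orth} and \eqref{ode} it suffices to show that $LM_m^2\ll N(u_m)$ for each $m$. Write $M=M_m$ and $h=\psi(H/L)g_m$. Since $h$ vanishes for $H>H_0$, the first identity in \eqref{theta} gives
\begin{equation}\label{pairing}
LM^2=\int_Xu_m\overline{\theta_h}\,d\mu=\int_X\Lambda u_m\,\overline{\theta_h}\,d\mu+\int_{H>H_0}g_m\overline{h^*}\,dv .
\end{equation}
Here $h^*$ is obtained by applying \eqref{hstar} to each of the components $e^{\pm im\cdot a}$ of $h$.

We have $\|h\|_2^2\le LM^2$. The integral $\int e^{-H/2}h\,dv$ vanishes if $m\ne0$. If $m=0$, then $t_0\gg T$, and one integration by parts shows that the integral is $O(e^LM/T)$. By \eqref{theta}, the first term on the right of \eqref{pairing} is therefore $O(N(u_m)^{1/2}L^{1/2}M)$.

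Next we claim that each component of $h$ satisfies
\begin{equation}\label{hhat}
\widehat h(t-i)\ll e^LM\sum_\pm(1+|t\mp t_m|)^{-2}\qquad(t\in\R).
\end{equation}
If $t_m\ge1$, then \eqref{ode} shows that $g_m$ is a combination of $e^{\pm it_mH}$ with coefficients $O(M)$. If $t_m<1$, then \eqref{ode} and the differential equation show that $g_m$ and its first two derivatives are $O(M)$ on $[-L,0]$. In either case \eqref{hhat} follows from two integrations by parts.

For all choices of signs we have $|{\pm t_m}\one\pm m|\ge T$. Hence \eqref{phidecay} gives
\[
\|\Phi((t-i)\one\pm m)\|\ll T^{-1/2}\big(1+\min(|t-t_m|,|t+t_m|)\big)^{1/2}.
\]
Inserting this and \eqref{hhat} in \eqref{hstar} we find that $h^*\ll e^{-H}e^LT^{-1/2}M$. By \eqref{ode}, the last term of \eqref{pairing} is then $O(T^{-1/4}M^2)$. Thus
\[
LM^2\ll N(u_m)^{1/2}L^{1/2}M+T^{-1/4}M^2,
\]
and $LM^2\ll N(u_m)$ follows for large $T$.\qed

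\section{Proof of Theorem \ref{formula}}

Consider the bilinear form
\[
B_F(u,u')=\int_XFuu'\,d\mu-\langle F\rangle\int_X\Lambda u\cdot\Lambda u'\,d\mu-\int_\Y D_F\,g_ug_{u'}\,dv .
\]
We must bound $B_F(u,\overline u)$, and we begin with a single pair of Eisenstein series. For $\tau=t\one+m$ and $\tau'=t'\one+m'$ put
\[
Q=2+|\Re\tau|+|\Re\tau'|,\qquad d(\tau,\tau')=\max_j\big||\Re\tau_j|-|\Re\tau'_j|\big| .
\]

\begin{proposition}\label{entry}
There are $c_1,\delta_1>0$ such that, for $|\Im t|,|\Im t'|\le c_1/\log Q$, the function $B_F(E(\tau,c),E(\tau',c'))$ is holomorphic in $(t,t')$ and
\[
B_F(E(\tau,c),E(\tau',c'))\ll S(F)\,|c|\,|c'|\,Q^{-\delta_1}(1+d(\tau,\tau'))^{-n}.
\]
\end{proposition}

\begin{proof}
Call the two series $E$ and $E'$. For small $c_1$ they are holomorphic in the stated region by \eqref{zfr}. The three integrals defining $B_F$ converge locally uniformly, so $B_F(E,E')$ is holomorphic as well. By continuity we may assume that $t$ and $t'$ are generic, and in particular that $\tau\ne\pm\tau'$.

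By \eqref{ct} we can write $g_Eg_{E'}=\sum_\eta c_\eta e^{i\eta\cdot v}$, where $\eta$ runs over the four vectors $\pm\tau\pm\tau'$. Put
\[
W=EE'-\sum_\eta E(\eta-\tfrac i2\one,c_\eta).
\]
The identities \eqref{edge} and \eqref{ms} show that
\begin{equation}\label{BW}
B_F(E,E')=\int_XFW\,d\mu .
\end{equation}
The leading terms of $W$ cancel in every cusp, so $W=O(e^{H/10})$ there, and $W\in L^2(X)$. We apply Parseval's formula to \eqref{BW}.

We use the following facts from the regularized Rankin--Selberg method (\cite{Za}, \cite[Sections 4.3 and 4.4]{MV}). The regularized integral of an Eisenstein series, or of a product of two Eisenstein series in general position, is zero. Hence $W$ is orthogonal to the constants. If $\varphi$ is a cusp form or a unitary Eisenstein series, then $\int W\varphi\,d\mu$ is the regularized integral of $\varphi EE'$. This is given by the usual Rankin--Selberg zeta integral, formed from the Whittaker functions of $\varphi$ and $E$ and the section defining $E'$.

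To factor the zeta integral we pass to the adeles. By Chevalley's theorem on congruence subgroups of the unit group \cite{Ch}, $X$ is finitely covered by a component of an adelic quotient of $\GL(2)$ of some fixed level. We pull our functions back to that component and extend them by zero. They become combinations of boundedly many pure tensors, with central characters in a fixed finite set. So we may assume that $E$ and $E'$ come from pure tensors of norm one. We may likewise let $\varphi$ run over an orthonormal spectral basis of pure tensors.

Let $E$ and $E'$ be induced from $(\chi_1,\chi_2)$ and $(\chi_1',\chi_2')$. At the $j$-th real place these characters have exponents $\pm i\tau_j$ and $\pm i\tau_j'$. Let $\pi$ be the representation containing $\varphi$, and let $1/4+r_j^2$ be the eigenvalues of the partial Laplacians on $\varphi$. The unramified computation (compare \cite[Section 12]{Tr}) gives
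\begin{equation}\label{rs}
\int W\varphi\,d\mu\ll(1+|r|)^{O(1)}
\left|\frac{L(\frac12,\pi\otimes\chi_1\chi_1')\,L(\frac12,\pi\otimes\chi_2\chi_1')}{L(1,\chi_1/\chi_2)\,L(1,\chi_1'/\chi_2')}\right|\prod_{j=1}^nG_j,
\end{equation}
where
\[
G_j=\left|\frac{\prod_{\pm,\pm}\Gamma\big(\frac12(\frac12+i\tau_j'\pm i\tau_j\pm ir_j)\big)}
{\Gamma(\frac12+i\tau_j)\,\Gamma(\frac12+i\tau_j')\,\Gamma(\frac12+ir_j)}\right| .
\]
The factor $(1+|r|)^{O(1)}$ accounts for the normalization of the Whittaker function of $\varphi$, by \eqref{zfr} and the polynomial lower bound for $L(1,{\rm Ad}\,\pi)$ \cite{Br}. The local integrals at the finitely many ramified places are bounded. Indeed, the level is fixed, the exponents of $\pi$ are at most $7/64$ \cite{BB}, and those of the other two representations are $O(c_1)$, so these integrals converge absolutely and uniformly.

Put $p_j=|\Re\tau_j|+|\Re\tau_j'|$ and $q_j=\big||\Re\tau_j|-|\Re\tau_j'|\big|$. In Stirling's formula the exponential factor of $G_j$ is
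\[
\exp\Big(-\frac\pi2\big(\max(p_j,|\Re r_j|)+\max(q_j,|\Re r_j|)-p_j-|\Re r_j|\big)\Big),
\]
which is at most $\exp(-\frac\pi2\max(0,q_j-|r_j|))$. Consequently, for every $A>0$,
\[
G_j\ll_A(1+|r_j|)^{O_A(1)}(1+p_j)^{-1/2}(1+q_j)^{-A}.
\]
The product of the analytic conductors of the two $L$-functions in the numerator of \eqref{rs} is
\[
\ll(1+|r|)^{O(1)}\prod_j(1+p_j)^2(1+q_j)^2 .
\]
We apply Theorem \ref{mv} to both of them, or to their Hecke factors if $\pi$ is not cuspidal, and we apply \eqref{zfr} to the denominator. Since $\prod_j(1+p_j)\gg Q$, we obtain
\[
\int W\varphi\,d\mu\ll(1+|r|)^{O(1)}Q^{-\delta_0}(1+d(\tau,\tau'))^{-n}.
\]
The spectral measure has polynomial growth. By the Cauchy--Schwarz inequality, the spectral integral of $|\langle F,\varphi\rangle|(1+|r|)^{O(1)}$ is therefore $O(S(F))$. The proposition now follows from \eqref{BW}.
\end{proof}

We return to the sum \eqref{tsum}. For $m\ne0$ the coefficient of $e^{im\cdot a}$ in $g_m$ is
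\[
a_me^{it_mH}+b_me^{-it_mH}=(a_m+b_m)\cos t_mH+i(a_m-b_m)\sin t_mH .
\]
If $t_m\ge1$, then \eqref{ode} gives $|a_m|+|b_m|\ll M_m$. By \eqref{ct} this also holds for $m=0$. If $t_m<1$, then \eqref{ode} gives only
\[
|a_m+b_m|+t_m|a_m-b_m|\ll M_m .
\]
In that case we write
\[
u_m=\frac12\sum_\pm E(\pm t_m\one+m,a_m+b_m)+\frac12\int_{-t_m}^{t_m}\partial_tE(t\one+m,a_m-b_m)\,dt .
\]
By Cauchy's estimate, a derivative in $t$ or $t'$ costs only a factor $\log Q$ in Proposition \ref{entry}. Moreover $\overline{E(\tau,c)}=E(-\tau,\overline c)$ for real $\tau$, and $Q\gg T$ for all the parameters that occur. With $\delta=\delta_1/2$ we conclude that in every case
\[
B_F(u_m,\overline{u_{m'}})\ll S(F)T^{-\delta}M_mM_{m'}\,k(m,m'),
\]
where
\[
k(m,m')=\sum_{\pm,\pm}\big(1+d(\pm t_m\one+m,\pm t_{m'}\one+m')\big)^{-n}.
\]

For real $\tau,\tau'$, the quantity $d(\tau,\tau')$ is comparable to the distance from $\tau'$ to the nearest of the $2^n$ points $(\pm\tau_1,\dots,\pm\tau_n)$. Projecting to $\one^\perp$, we see that it is $\gg$ the distance from $m'$ to a set of at most $2^n$ points depending only on $\tau$. Since $\M$ is a finite union of lattices of rank $n-1$, it follows that $\sum_{m'}k(m,m')\ll1$, uniformly in $m$ and in the numbers $t_{m'}$. The kernel $k$ is symmetric, so Schur's test and Theorem \ref{small} give
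\[
B_F(u,\overline u)\ll S(F)T^{-\delta}\sum_mM_m^2\ll S(F)T^{-\delta}N(u).
\]
This proves Theorem \ref{formula}.\qed

\section{Proof of Theorem \ref{balls}}\label{secballs}

Let $\lambda=n/4+T^2$, and let $z_0$ lie in a fixed compact set. Let $f$ be a fixed non-negative smooth bump function of the distance from $z_0$, rescaled to radius $\rho$, and put $F(z)=\sum_{\gamma\in\Gamma}f(\gamma z)$. Then $\langle F\rangle\asymp\rho^{2n}$ and $S(F)\ll\rho^{-k}$.

Put $H_1=(2k+4n)\log(1/\rho)$, which is $o(\log T)$. By Lemma \ref{horo} and Theorem \ref{small}, the region $H<-H_1$ contributes $O(\rho^{2n}N(u)/\log T)$ to $\int D_F|g_u|^2dv$. On the remaining region we separate the two terms of $D_F$. Theorem \ref{formula} then becomes
\begin{equation}\label{ballformula}
\int_{\UH^n}f|u|^2d\mu=\langle F\rangle N(u)+I+O\Big(\rho^{2n}H_1\frac{N(u)}{\log T}\Big),\qquad
I=\int_{H\ge-H_1}F^0|g_u|^2dv .
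\end{equation}
Unfolding gives a sum of non-negative terms,
\begin{equation}\label{I}
I=\sum_\kappa\sum_{\gamma\in\Gamma_\kappa\backslash\Gamma}\int_{H\ge-H_1}f(\gamma^{-1}\sigma_\kappa z)\,|g_u(v)|^2\,dx\,dv .
\end{equation}

We first prove (1). Each integrand in \eqref{I} is supported on a ball of radius $O(\rho)$ about $\sigma_\kappa^{-1}\gamma z_0$. Let $Y$ be the value of $e^H$ at this point. The $x$-fibres of the ball have volume $O(\rho^nY)$, and $H$ ranges over an interval of length $O(\rho)$ on it. By Theorem \ref{small} the term is $O(\rho^{n+1}YN(u)/\log T)$.

Only terms with $Y\gg e^{-H_1}$ occur, and for these $Y\ll Y^{1+1/H_1}$. The sum of $Y^{1+1/H_1}$ over all $\kappa$ and $\gamma$ is an Eisenstein series at distance $1/H_1$ from its simple pole, so it is $O(H_1)$. Thus
\[
\int f\,d\mu_u=\Big(1+O\Big(\frac{\rho^{1-n}\log(1/\rho)}{\log T}\Big)\Big)\int f\,d\mu .
\]
The error tends to zero if $\alpha<1/(n-1)$. Approximating the indicator function of the ball from above and below proves (1).

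For (2), fix a cusp $\kappa$, and let $v_0$ be the $v$-coordinate of $\sigma_\kappa^{-1}z_0$. Let $m$ run over those elements of $\M$ for which $e^{im\cdot v}$ is defined on $\Y_\kappa$ and $|m|\le1/(10\rho)$. Their number is $R\asymp\rho^{1-n}$. Choose $t_m>0$ so that $\tau_m=t_m\one+m$ has length $T$, and put
\[
u=\sum_me^{-i\tau_m\cdot v_0}E(\tau_m,1_{\Y_\kappa}).
\]
By \eqref{upper} and \eqref{orth} we have $N(u)\ll R\log T$.

Take $0\le f\le1$ supported in $B(z_0,\rho)$, and keep only the term of \eqref{I} belonging to $\kappa$ and $\gamma=1$. On $\Y_\kappa$ we have $g_u=P+P'$, where
\[
P=\sum_me^{i\tau_m\cdot(v-v_0)}
\]
and $P'$ is a combination of the $e^{-i\tau_m\cdot v}$ with bounded coefficients. Since $|\tau_m-\tau_0|\le1/(5\rho)$, we have $|P|\ge R/2$ for $|v-v_0|\le\rho$. All the frequencies of $P\overline{P'}$ have size $\gg T$, so one integration by parts shows that this cross term contributes $O(\rho^{2n-1}R^2/T)$. Hence $I\gg\rho^{2n}R^2$.

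The error in \eqref{ballformula} is $O(\rho^{2n}R\log(1/\rho))$, which is smaller when $\rho$ is small. Therefore
\[
\frac{\int f\,d\mu_u}{\int f\,d\mu}-1\gg\frac{\rho^{1-n}}{\log T}.
\]
This tends to infinity if $\alpha>1/(n-1)$, which proves (2). The last inequality also holds for a small fixed $\rho$, and it then shows that the rate in Theorem \ref{main} cannot be improved.\qed

\section{Proof of Theorem \ref{epstein}}

We use Hecke's integration over the torus of units. Put $q_j=|c^{(j)}z_j+d^{(j)}|^2/y_j$, and for $a\in\one^\perp$ let
\[
Z(z,a,s)=\sum_{(c,d)\ne0}\Big(\sum_je^{a_j}q_j\Big)^{-ns}.
\]
This continues holomorphically to $s\ne1$, and the continuation is smooth in $(z,a)$. It is periodic in $a$ under the vectors $(2\log|\varepsilon^{(j)}|)_j$, $\varepsilon\in\Oint^\times$. For $\Re s>1$ we compute its Fourier coefficients in $a$ by unfolding the sum over the units. Up to a constant they are
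\[
\frac{\prod_j\Gamma(s+im_j)}{\Gamma(ns)}\sum_{(c,d)\in(\Oint^2\setminus\{0\})/\Oint^\times}\ \prod_jq_j^{-s-im_j}.
\]

Group the pairs $(c,d)$ according to the point $-d/c$. With $s=1/2+it$, the coefficient becomes $E(z,t\one+m,c_m)$, where the entries of $c_m$ are non-zero multiples of the partial Hecke zeta functions at $2s$. These are regular for real $t\ne0$. Moreover $c_0\ne0$, because $\zeta_K(1+2it)\ne0$. By analytic continuation,
\[
Z(z,1/2+it)=\sum_mE(z,t\one+m,c_m),
\]
and the series converges locally uniformly in $z$.

By \eqref{ct}, the partial sums over $|m|\le R$ are $T$-sums with $T=t$. By \eqref{orth}, their truncated norms are bounded below by that of the term $m=0$, which is positive. We apply \eqref{rate} to the partial sums and let $R\to\infty$. For test functions $F_1,F_2$ with $\langle F_2\rangle>0$ this gives
\[
\frac{\int F_1|Z|^2d\mu}{\int F_2|Z|^2d\mu}=\frac{\langle F_1\rangle}{\langle F_2\rangle}+O_{F_1,F_2}\Big(\frac1{\log t}\Big).
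\]
The theorem follows by approximating the indicator functions of $A$ and $B$.\qed

\section{Proof of Proposition \ref{slthree}}

Let $E(x,\nu)=\sum_\gamma e^{(\varrho+\nu)(H_\gamma)}$ be the minimal parabolic Eisenstein series for $\SL(3,\Z)$. Here $\varrho$ is half the sum of the positive roots, and $H_\gamma$ is the Iwasawa projection of $\gamma x$. Choose an orthonormal basis $e_1,e_2$ of $\mathfrak a^*$ such that $e_1$ is strictly dominant and not proportional to a root. Then $e_2$ is regular. For $h\in\R$ put
\[
\nu(w)=iwe_1+i\sqrt{T^2-w^2}\,e_2,\qquad
u(x)=\frac1{\sqrt\pi}\int_{-\sqrt T}^{\sqrt T}e^{-w^2-ihw}E(x,\nu(w))\,dw .
\]
This is a Laplace eigenfunction with eigenvalue $|\varrho|^2+T^2$.

Move the contour to $\Im w=-b$, where $b$ is a large constant. On the region crossed, $\Re\nu(w)$ is dominant and bounded, and $|\Im\langle\nu(w),\alpha\rangle|\asymp T$ for every root $\alpha$. There $E$ is holomorphic and of polynomial growth in $T$, locally uniformly in $x$. This follows from its Fourier expansion \cite{Bu} and the classical lower bound for $\zeta(s)$ in $\Re s\ge1$. The vertical segments thus contribute $O(e^{-T/2})$.

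On the new contour the series converges absolutely. Dominated convergence gives
\[
u(x)=\sum_\gamma e^{(\varrho+iTe_2)(H_\gamma)}e^{-(e_1(H_\gamma)-h)^2/4}+o(1),
\]
locally uniformly in $x$. Since $e_2$ is regular, the functions $e_2(H_\gamma)$ belonging to distinct cosets have distinct gradients at every point. The cross terms in $|u|^2$ therefore tend weak-$*$ to zero, and $|u|^2$ tends to the continuous function
\[
\mathcal F_h(x)=\sum_\gamma e^{2\varrho(H_\gamma)-(e_1(H_\gamma)-h)^2/2}.
\]
The integral $\int_\R\mathcal F_h(x)e^h\,dh$ is a positive multiple of $E(x,\varrho+e_1)$, which is not constant. Hence $\mathcal F_h$ is non-constant for some $h$.\qed

\end{document}
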